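\documentclass{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}

\begin{document}
\title{On $T^2$-symmetric and surface-symmetric spacetimes with charged collisionless matter and large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Expanding solutions of the Einstein-Vlasov-Maxwell system with a positive cosmological constant are studied in surface symmetry and in general $T^2$ symmetry. No smallness is assumed, and the twist and all components of the electromagnetic field may be non-zero. In spherical symmetry the initial area radius is taken larger than $\Lambda^{-1/2}$. The solutions are shown to be global, future complete and asymptotically de Sitter, with explicit decay rates. For uncharged particles this removes the asymptotic hypothesis under which Andr\'easson and Ringstr\"om obtained cosmic no-hair beyond Gowdy symmetry.
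\end{abstract}

\section{Introduction and main results}

A collisionless plasma interacting with its own gravitational and electromagnetic fields is described by the Einstein-Vlasov-Maxwell system; see \cite{And} for background. We consider solutions with a compact Cauchy hypersurface and a cosmological constant $\Lambda>0$. The cosmic no-hair conjecture predicts that, when such a solution expands forever, it generically looks like de Sitter space to late-time observers.

For uncharged particles with surface symmetry this was established in \cite{TR,TN,Nun}. Andr\'easson and Ringstr\"om \cite{AR} proved it in $T^3$-Gowdy symmetry, that is, in $T^2$ symmetry with vanishing twist. For general $T^2$ symmetry their theorems assume a late-time lower bound on the lapse, called \emph{$\lambda$-asymptotics}, whose validity they left open. The same assumption is made in \cite{Rad} for scalar fields. Future completeness in $T^2$ symmetry was conjectured in \cite[Conjecture 1]{Smu}. For two-dimensional orbits and general matter, Creminelli, Hershkovits, Senatore and Vasy \cite{CHSV} obtained completeness, $C^0$ asymptotics of the metric and $L^1$ decay of the matter. They assume an initial slice of positive mean curvature and, a priori, that only crushing singularities can occur.

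For charged particles, Tchapnda \cite{Tch} proved global existence in surface symmetry. For inhomogeneous solutions, decay and completeness were obtained there only for small data, in plane symmetry or in hyperbolic symmetry with large $\Lambda$. Here we remove these restrictions and include spherical symmetry. We also weaken plane symmetry to general $T^2$ symmetry, so that gravitational waves, electromagnetic waves and twist are all present.

We turn to the equations. There are finitely many species of particles, of unit mass and with real charges $q_i$. Their densities $f_i\ge0$ are functions on the future mass shell, constant along the trajectories $\nabla_pp^\alpha=q_iF^\alpha{}_\beta p^\beta$. The field equations are
\begin{gather}
\mathrm{Ein}+\Lambda g=T=T^V+T^F,\qquad dF=0,\qquad \nabla^\beta F_{\alpha\beta}=J_\alpha,\\
T^V_{\alpha\beta}=\sum_i\int f_i\,p_\alpha p_\beta\frac{dp}{p^0},\qquad
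J_\alpha=\sum_iq_i\int f_i\,p_\alpha\frac{dp}{p^0},
\end{gather}
where $T^F_{\alpha\beta}=F_{\alpha\gamma}F_\beta{}^\gamma-\frac14g_{\alpha\beta}F_{\gamma\delta}F^{\gamma\delta}$ and $dp/p^0$ refers to an orthonormal frame. The system of \cite{Tch} is the case $q_i=\pm(8\pi)^{-1/2}$, after multiplying its densities by $8\pi$ and its field by $\sqrt{8\pi}$.

The spatial manifold is $S^1\times\Sigma$, with $\Sigma$ a closed oriented surface. In areal coordinates
\begin{equation}\label{metric}
g=-e^{2\mu(t,r)}dt^2+e^{2\lambda(t,r)}dr^2+\gamma_{ab}\vartheta^a\vartheta^b,\qquad\vartheta^a=dy^a+G^a(t,r)\,dr .
\end{equation}
We treat two classes, which overlap in plane symmetry.
\begin{itemize}
\item \emph{$T^2$ symmetry.} Here $\Sigma=T^2$, $\det\gamma=t^4$, and $g,F,f_i$ are invariant under translations in $y$. We put $k=0$.
\item \emph{Surface symmetry.} Here $G=0$ and $\gamma=t^2\gamma_k$, where $\gamma_k$ has constant curvature $k\in\{0,\pm1\}$. The matter is invariant under the orientation-preserving local isometries of $\gamma_k$.
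\end{itemize}
The \emph{twist} is the vector $\sigma^a=\frac12e^{-\lambda-\mu}\partial_tG^a$, and $|\sigma|$ is its $\gamma$-length.

We call symmetric initial data \emph{admissible} if they are smooth, satisfy the constraints and have compactly supported $f_i$, and if all orbits have the same area radius $t_0$, with positive derivative along the future normal. For $k=1$ we also require $\Lambda t_0^2>1$, as in the existence theorem of \cite{Tch}.

We take the local theory from \cite{BCB,CB}: smooth constrained data with compactly supported densities have a smooth, geometrically unique local development. By uniqueness it inherits the symmetry. The gradient of the area radius is timelike near the initial slice, so the coordinates (\ref{metric}) can be introduced there, cf.\ \cite{ARW}. Admissible data thus determine a solution of the form (\ref{metric}) on a maximal interval $[t_0,T_{\max})$. The central estimate is the following.

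\begin{proposition}\label{twist}
For admissible data, $|\sigma|\le Ct^{-1/8}$ on $[t_0,T_{\max})$, where $C$ depends only on the data, $\Lambda$ and the charges.
\end{proposition}

It leads to our two main results.

\begin{theorem}\label{global}
For all admissible data, $T_{\max}=\infty$.
\end{theorem}

Let $\bar g$ and $\bar k$ be the metric and second fundamental form of the slices of constant $t$. Let $\bar p(t)$ be the largest spatial momentum in the supports of the $f_i(t)$, and put $H_\Lambda=\sqrt{\Lambda/3}$. Momenta, $F$ and $T^V$ are measured in an orthonormal frame adapted to the slices.

\begin{theorem}\label{decay}
Every solution with admissible data has the following properties.

(a) Uniformly in space,
\begin{gather}
t\partial_t\lambda-1=O(t^{-2}),\qquad e^{-\lambda}\partial_r\mu=O(t^{-2}),\qquad F=O(t^{-2}),\label{rate1}\\
\Lambda t^2e^{2\mu}-3-3ke^{2\mu}=O(t^{-2}),\label{rate2}\\
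\bar p=O(t^{-1}),\qquad T^V=O(t^{-3}),\qquad|\sigma|=O(t^{-3}).\label{rate3}
\end{gather}
In surface symmetry $e^{-\lambda}\partial_r\mu=O(t^{-4})$, and (\ref{rate2}) holds with $O(t^{-3})$.

(b) There is a smooth Riemannian metric $\bar g_\infty$ such that, for every $N$,
\begin{equation}\label{CN}
\|t^{-2}\bar g-\bar g_\infty\|_{C^N}+\|t^{-2}\bar k-H_\Lambda\bar g_\infty\|_{C^N}\le C_Nt^{-2}.
\end{equation}

(c) Causal geodesics and trajectories of massive charged particles are future complete.

(d) The spacetime is future asymptotically de Sitter like in the sense of \cite[Definition 8]{AR}.
\end{theorem}

Property (d) means the following. To the future of a fixed Cauchy hypersurface, the past of each inextendible causal curve lies in a chart $\{s>s_0,\ |x|<K_0H_\Lambda^{-1}e^{-H_\Lambda s}\}$ with $K_0\ge1$. In this chart the first and second fundamental forms of the slices approach those of $-ds^2+e^{2H_\Lambda s}dx^2$, in all the $C^N$ norms defined by the latter metric.

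Some condition on $t_0$ is needed when $k=1$. If $\Lambda t_0^2<1$, there are Schwarzschild-de Sitter data whose areal time ends at a horizon of radius in $(t_0,\Lambda^{-1/2})$.

\begin{corollary}\label{cor}
Let a $T^2$-symmetric solution of the Einstein-Vlasov system with $\Lambda>0$ be given in expanding areal coordinates, with compactly supported (possibly zero) initial density. Then it has $\lambda$-asymptotics. Hence the asymptotic, no-hair and future stability theorems of \cite{AR} hold without that hypothesis.
\end{corollary}

The Raychaudhuri equation has been used for no-hair theorems since Wald \cite{Wald}. We use a variant of it along maximizing geodesics of a conformally rescaled metric on the orbit space; rescalings of this kind are familiar from the study of stable minimal surfaces \cite{FC}. It limits how fast the orbits can be distorted. Conservation of the particles' canonical momenta then forces the twist to decay.

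Section 2 contains the reduced equations and some rough bounds. The statements above are proved in Section 3.

\section{Preliminaries}

Constants $C$ depend only on the data, $\Lambda$ and the charges, and never on $T_{\max}$. Put
\[
\tau=\log t,\quad A=e^\lambda,\quad H=t^{-1}e^{-\mu},\quad c=(AH)^{-1},\quad D=c\,\partial_r,\quad D_\pm=\partial_\tau\pm D .
\]
We let $r$ range over $\mathbb R$. The orbit space is then a strip $\cQ$ with metric $h=-H^{-2}d\tau^2+A^2dr^2$, frame $e_0=H\partial_\tau$, $e_1=A^{-1}\partial_r$ and volume form $\epsilon=e^0\wedge e^1$. Vectors on $\cQ$ are identified with their lifts orthogonal to the orbits, and $(u,n)$ denotes any boost of $(e_0,e_1)$. Write $\Ric^h=Kh$. If $\nabla_uu=an$ and $\nabla_nu=\theta n$, the structure equation is
\begin{equation}\label{gauss}
K=u(\theta)+\theta^2-n(a)-a^2 .
\end{equation}
For $u=e_0$ we have $\theta=Ha_0$ and $a=Ha_1$, where $a_0=\partial_\tau\log A$ and $a_1=-D\log H$.

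Tensors tangent to the orbits are called vertical. Their norms are taken with $\gamma$, except that for symmetric trace-free endomorphisms we use $\langle S,S'\rangle=\frac12\operatorname{tr}(SS')$, which gives the operator norm. The symmetric trace-free vertical part of a tensor is marked by $\circ$, and $\xi^*_a=t^2\varepsilon_{ab}\xi^b$ is the rotation of $\xi$ by a right angle. For $\mathsf Y$ tangent to $\cQ$ define the shear $S$ by
\[
\chi(\mathsf Y)=\tfrac12\gamma^{-1}\mathsf Y(\gamma)=(\mathsf Y\tau)I+S(\mathsf Y).
\]
The connection $\nabla_{\mathsf Y}\xi_a=\mathsf Y(\xi_a)-(\chi(\mathsf Y)\xi)_a$ preserves $\gamma$. Note that $d\vartheta^a=2\sigma^a\epsilon$.

We decompose the field and the momenta as
\[
F=-E\epsilon+\vartheta^a\wedge\phi_a+B\,\mathrm{vol}_\gamma,\qquad p=P+v,\qquad P=p^0e_0+p^1e_1 ,
\]
where the $\phi_a$ are one-forms on $\cQ$ and $v$ is vertical. In surface symmetry $S$, $\sigma$ and $\phi$ vanish. Finally, set
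\begin{gather*}
S_\pm=S(D_\pm),\qquad\phi_\pm=\phi(D_\pm),\qquad X_\pm^2=|S_\pm|^2+\tfrac12|\phi_\pm|^2,\\
\omega_\pm=X_\pm^2+\tfrac12T^V(D_\pm,D_\pm),\qquad\omega=\tfrac12(\omega_++\omega_-),\\
U=\tfrac12\big(T(u,u)-T(n,n)\big)=\tfrac12(E^2+B^2)+\tfrac12\sum_i\int f_i(1+|v|^2)\frac{dp}{p^0},\\
\Pi=\gamma^{ab}T_{ab}=E^2+B^2+\sum_i\int f_i|v|^2\frac{dp}{p^0},\\
w_\Lambda=\frac{\Lambda-kt^{-2}}{H^2},\qquad w_1=\frac{|\sigma|^2+U}{H^2},\qquad w=w_\Lambda+w_1,\\
V=\Lambda-kt^{-2}+|\sigma|^2+\tfrac12(E^2+B^2).
\end{gather*}
Admissibility gives $\Lambda-kt^{-2}\ge1/C$. Since $T^V(n,n)\ge0$,
\begin{equation}\label{Tnn}
T(n,n)\ge\tfrac12\big(|\phi(u)|^2+|\phi(n)|^2\big)-\tfrac12(E^2+B^2).
\end{equation}

\begin{proposition}\label{eqs}
The geometry of $\cQ$ satisfies
\begin{align}
\Box_h\tau&=(2-w)H^2,\label{box}\\
2\nabla^2\tau(u,u)&=\Lambda-kt^{-2}+|\sigma|^2-T(n,n)-|S(u)|^2-|S(n)|^2-2(u\tau)^2-H^2\nonumber\\
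&\le V-2(u\tau)^2-H^2,\label{hess}\\
K&=H^2+kt^{-2}-3|\sigma|^2-U-\tfrac12\Pi-|S(u)|^2+|S(n)|^2,\label{K}
\end{align}
and
\begin{equation}\label{first}
\partial_\tau\log(AH)=w-2,\quad\partial_\tau\log(A/H)=1+\omega,\quad D_\pm\log H^2=w-3-\omega_\pm .
\end{equation}
In particular $2a_0=w-1+\omega$ and $4a_1=\omega_+-\omega_-$. The flux $B_0=t^2B$ is constant, and $d\phi=-2B\sigma^*\epsilon$. With $Q=t^2E$,
\begin{equation}\label{sig}
u(t^2\sigma_a)=t^2T^V(n,\partial_a)-Q\phi_a(u)-B_0\phi(n)^*_a,\qquad u(Q)=-t^2J(n),
\end{equation}
and the same holds with $u$ and $n$ interchanged. If $J^\perp$ is the vertical part of $J$, then
\begin{align}
\nabla_{D_\mp}S_\pm&=(1-w)S_\pm-S_\mp+\big(H^{-2}(2\sigma\otimes\sigma+T^V)-\phi_+\otimes\phi_-\big)^\circ,\label{S}\\
\nabla_{D_\mp}\phi_\pm&=(1-w)\phi_\pm+S_\pm\phi_\mp+H^{-2}(2E\sigma\mp2B\sigma^*-J^\perp).\label{phi}
\end{align}
Along a trajectory of charge $q$ with affine parameter $\nu$,
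\begin{align}
dp_a/d\nu&=q\big(\phi_a(P)+B_0\varepsilon_{ab}v^b\big),\label{pa}\\
h(\nabla_PP,\mathsf Y)&=(2\sigma\cdot v-qE)\,\epsilon(\mathsf Y,P)+v\cdot\chi(\mathsf Y)v-q\,v\cdot\phi(\mathsf Y).\label{force}
\end{align}
For $k\ne0$, (\ref{pa}) is replaced by the conservation of $t|v|$.
\end{proposition}

\noindent{\bf Proof} The Kaluza-Klein formulas for the Ricci tensor of (\ref{metric}) are
\begin{gather*}
\Ric(\mathsf Y,\mathsf Y)=(K+2|\sigma|^2)h(\mathsf Y,\mathsf Y)-2\nabla^2\tau(\mathsf Y,\mathsf Y)-2(\mathsf Y\tau)^2-2|S(\mathsf Y)|^2,\\
\Ric(n,\partial_a)=t^{-2}u(t^2\sigma_a),\qquad\Ric(u,\partial_a)=t^{-2}n(t^2\sigma_a),\\
\Ric|_{\rm vertical}=kt^{-2}I-t^{-2}\dv(t^2\chi)-2\sigma\otimes\sigma .
\end{gather*}
They are to be equated with $T+(\Lambda+U-\frac12\Pi)g$. The vertical trace gives (\ref{box}). The sum and the difference of the $(u,u)$ and $(n,n)$ components then give (\ref{hess}) and (\ref{K}). The null components give $\nabla^2\tau(D_\pm,D_\pm)=-1-\omega_\pm$. Together with (\ref{box}) this yields (\ref{first}), because the components of $H^{-2}\nabla^2\tau$ on $(e_0,e_0)$, $(e_0,e_1)$, $(e_1,e_1)$ are $\partial_\tau\log H$, $-a_1$, $-a_0$. The mixed components give the equation for $\sigma$, since $T^F(n,\partial_a)=-E\phi_a(u)-B\phi(n)^*_a$.

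The statements about $B_0$ and $d\phi$ express $dF=0$. Contracting the other Maxwell equation with $d\tau$, $dr$ and $\vartheta^a$ gives the equation for $Q$ and
\[
t^{-2}\dv(t^2\gamma^{ab}\phi_b)=J^{\perp a}-2E\sigma^a .
\]
In terms of the vertical connection we therefore have
\begin{gather*}
d^\nabla S=0,\qquad-\dv S=2S(\nabla\tau)+(2\sigma\otimes\sigma+T^V-H^2\phi_+\otimes\phi_-)^\circ,\\
d^\nabla\phi=-\chi\wedge\phi-2B\sigma^*\epsilon,\qquad\dv\phi=h^{ij}(S_i-\partial_i\tau)\phi_j+J^\perp-2E\sigma .
\end{gather*}
By (\ref{box}), $\nabla_{D_\mp}D_\pm=(2-w)D_\pm$. Hence any bundle-valued one-form $\psi$ satisfies
\[
\nabla_{D_\mp}\big(\psi(D_\pm)\big)=(2-w)\psi(D_\pm)+H^{-2}\big(-\dv\psi\pm d^\nabla\psi(e_0,e_1)\big),
\]
which gives (\ref{S}) and (\ref{phi}). The last two equations are the vertical and horizontal parts of the equation of motion. $\Box$
\medskip

The first bound in the next lemma is obtained as in \cite{AR}.

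\begin{lemma}\label{flux}
We have $c\le C/t$, so that $r$ varies by at most $C$ along any causal curve. Let $\Gamma$ be a timelike curve in $\cQ$ from level $\tau_0=\log t_0$ to level $\tau$, with unit tangent $u$ and arc length $s$. For smooth functions $\pi_i$ of $(\tau,r,p)$,
\begin{equation}\label{fluxest}
\Big|\int_\Gamma t^2\sum_i\int f_i\,\pi_i\,g(p,n)\frac{dp}{p^0}\,ds\Big|\le C\sup\Big(|\pi_i(\tau_0)|+\int_{\tau_0}^\tau|d\pi_i|\Big).
\end{equation}
The supremum is over trajectories in the supports that start within $r$-distance $C$ of $\Gamma(0)$. Moreover $|E|+|B|\le Ct^{-2}$.
\end{lemma}

\noindent{\bf Proof} By (\ref{first}), $A/H\ge t/C$ and
\begin{equation}\label{AH}
\partial_\tau(t^2AH)=t^2(\Lambda-kt^{-2}+|\sigma|^2+U)A/H\ge t^3/C .
\end{equation}
Thus $AH\ge t/C$.

Write $\Gamma$ as $r=r_\Gamma(\tau)$, and let $\kappa\in[0,1]$ be a smooth approximation of the indicator function of $r>r_\Gamma$. Along each trajectory, integration by parts bounds $\int\pi_i\,d\kappa$ by three times the bracket in (\ref{fluxest}). Integrate this against the measure $f_i\,t^2A\,dr\,dp$, which the flow preserves. Only trajectories starting within distance $C$ of $\Gamma(0)$ contribute, and their total measure is at most $C$. As $\kappa$ tends to the indicator function, the integral tends to the one in (\ref{fluxest}).

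Taking $\pi_i=q_i$ and a line of constant $r$ for $\Gamma$, we get $|Q|\le C$ from (\ref{sig}). $\Box$
\medskip

Define the non-decreasing functions
\[
M(\tau)=1+\sup_{[\tau_0,\tau]\times\mathbb R}|\sigma|,\qquad X(\tau)=1+\sup_{[\tau_0,\tau]\times\mathbb R}\max(X_+,X_-).
\]
The following light-cone estimates are in the tradition of \cite{Mon}.

\begin{lemma}\label{rough}
There is a constant $C_0\ge1$ such that, where $X_\pm>0$,
\begin{equation}\label{Xineq}
D_\mp X_\pm\le(1-w)X_\pm+X_\mp+C_0w_1 .
\end{equation}
Moreover $H\le CM$, $X\le Ct^2$ and $X\le CM$.
\end{lemma}

\noindent{\bf Proof} Taking $u=e_0$ in (\ref{hess}) gives
\begin{equation}\label{Hup}
\partial_\tau H^2\le V-3H^2 .
\end{equation}
Since $V\le CM^2$, we get $H\le CM$. For the rest we may assume $k=0$.

Pair (\ref{S}) with $S_\pm$ and (\ref{phi}) with $\frac12\phi_\pm$, and add. The two cubic terms, $-\frac12\phi_\pm\cdot S_\pm\phi_\mp$ and its negative, cancel. We also have
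\[
|(2\sigma\otimes\sigma+T^V)^\circ|\le|\sigma|^2+U,\qquad|E\sigma\mp B\sigma^*|+|J^\perp|\le C(|\sigma|^2+U),
\]
where we used $2|v|\le1+|v|^2$. This proves (\ref{Xineq}).

Where $X_\pm\ge C_0$ we have $D_\mp X_\pm\le X_++X_-$, so Gronwall's lemma gives $X\le Ct^2$. By (\ref{first}) and $\omega_\mp\ge X_\mp^2$,
\[
D_\mp(HX_\pm)\le H\Big[-w\big(\tfrac12X_\pm-C_0\big)-\tfrac12X_\pm(1+X_\mp^2)+X_\mp\Big].
\]
This is non-positive where $X_\pm\ge2C_0$. Hence $HX_\pm\le CM$.

Suppose the maximum of $X_+$ and $X_-$ over $[\tau_0,\tau]\times\mathbb R$ exceeds both $C_0$ and its initial value. Where it is attained, $0\le D_\mp X_\pm\le(2-w_\Lambda)X_\pm$. So $H^2\ge\Lambda/2$ there, and the maximum is at most $CM$. $\Box$

\section{Proofs}

\subsection{Proof of Proposition \ref{twist}}

Only $T^2$ symmetry needs to be considered, so $k=0$. Put
\[
\tilde h=t^{-2\beta}h,\qquad\beta=\tfrac54 .
\]
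Timelike geodesics of $\tilde h$ will be parametrized by the arc length $s$ of $h$. A prime denotes $d/ds$, and $u$ is the unit tangent. Along such a curve define $Z\ge0$ by
\[
Z^2=|S(u)|^2+\tfrac14\big(|\phi(u)|^2+|\phi(n)|^2\big).
\]

\begin{lemma}\label{riccati}
For a congruence of future timelike geodesics of $\tilde h$, let $\theta=\dv_hu$ and $\Theta=\theta+(2-\beta)\tau'$. Then
\begin{equation}\label{ric}
\Theta'\le-\Theta^2-\tfrac14\Lambda+\tfrac{11}4\Theta\tau'-\tau'^2-2Z^2 .
\end{equation}
\end{lemma}

\noindent{\bf Proof} The geodesic equation is $\nabla_uu=\beta(n\tau)n$. Since $\nabla_nn=\theta u$, (\ref{gauss}) gives
\[
\theta'=-\theta^2+\beta\theta\tau'+K+\beta\nabla^2\tau(n,n)+\beta^2(n\tau)^2 .
\]
Also
\begin{equation}\label{taupp}
\tau''=\nabla^2\tau(u,u)+\beta(n\tau)^2 .
\end{equation}
Therefore
\[
\Theta'=-\theta^2+\beta\theta\tau'+K+\beta\Box_h\tau+2\nabla^2\tau(u,u)+2\beta(n\tau)^2 .
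\]
Insert (\ref{box})--(\ref{K}) and use $H^2+(n\tau)^2=\tau'^2$. The terms $|S(n)|^2$ cancel, and
\begin{align*}
\Theta'={}&-\Theta^2+(4-\beta)\Theta\tau'+(4\beta-6)\tau'^2-(\beta-1)\Lambda-2|S(u)|^2\\
&-(2+\beta)|\sigma|^2-(1+\beta)U-\tfrac12\Pi-T(n,n).
\end{align*}
Now use (\ref{Tnn}) and $\Pi\ge E^2+B^2$. $\Box$

\begin{lemma}\label{geod}
(i) A causal curve in $\cQ$ along which $\tau$ increases by at most $1$ has $h$-length at most $C$.

(ii) Every point $z\in\cQ$ at level $\tau>\tau_0$ is the endpoint of a timelike curve $\Gamma$ from level $\tau_0$ with
\[
\exp\int_\Gamma Z\,ds\le CY(\tau),\qquad Y:=t^{7/8}(MX)^{3/8}.
\]
\end{lemma}

\noindent{\bf Proof} The causal past of each point of $\cQ$ is compact. We may thus use the following standard facts for $\tilde h$ \cite[Chapters 10 and 14]{ON}. Two timelike related points are joined by a longest geodesic, which has no conjugate point before its end. There is also a longest geodesic from the initial line to $z$. It is orthogonal to that line and has no focal point before $z$. In both cases the neighbouring geodesics form a smooth congruence along the open segment, so (\ref{ric}) holds there. Put $\ell=\sqrt\Lambda/2$ and $\rho=(\Theta^2+\ell^2)^{1/2}$.

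(i) Since $\ell\Theta\le\rho^2/2$, (\ref{ric}) gives
\[
\big(\arctan(\Theta/\ell)\big)'\le-\ell+\tfrac{11}8\tau' .
\]
So the longest $\tilde h$-geodesic between the endpoints of the curve has $h$-length at most $(\pi+\frac{11}8)/\ell$. The factor $t^{-\beta}$ varies by a ratio of at most $e^\beta$ between the two levels, and (i) follows.

(ii) Let $\Gamma:[0,s_*]\to\cQ$ be a longest geodesic from the initial line to $z$. At $s=0$ we have $u=e_0$, so $\tau'$ and $\Theta$ are at most $C$ there. By (\ref{taupp}) and (\ref{hess}),
\[
\frac{d}{d\tau}\tau'^2=2\tau''\le V+\tfrac12\tau'^2 .
\]
Hence $\tau'\le Ct^{1/4}M$. The null vectors $u\pm n$ are positive multiples of $D_\pm$, with coefficients whose sum is $2\tau'$. Therefore $Z\le C\tau'X$, and on all of $\Gamma$
\[
Z\le Z_*:=Ct^{1/4}MX,
\]
where the right side is evaluated at $z$ and $Z_*\ge1$.

Let $\psi=\operatorname{arsinh}(\Theta/\ell)$. By (\ref{ric}),
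\[
\psi'\le\tfrac{11}4\tau'-\rho-\frac{\tau'^2+2Z^2}{\rho}\le\tfrac{11}4\tau'-2(\tau'^2+2Z^2)^{1/2}\le\tfrac{25}{12}\tau'-\tfrac83Z .
\]
The last step is the Cauchy-Schwarz inequality $\tau'+4Z\le3(\tau'^2+2Z^2)^{1/2}$.

If $\Theta$ becomes negative, it stays negative and satisfies $\Theta'\le-\Theta^2$. As it is finite on $[0,s_*)$, we have $\Theta(s)\ge-1/(s_*-s)$.

If $s_*\le1/Z_*$ there is nothing to prove. Otherwise $\psi\ge-C-\log Z_*$ at $s=s_*-1/Z_*$, and the remaining piece of $\Gamma$ contributes at most $1$ to $\int Z\,ds$. Thus
\[
\int_\Gamma Z\,ds\le C+\tfrac38\big(\tfrac{25}{12}\tau+\log Z_*\big)\le C+\tfrac78\tau+\tfrac38\log(MX).\qquad\Box
\]

\begin{lemma}\label{tw}
Let $R(\tau)=\sup_{[\tau_0,\tau]}t^{-3}Y$. Then $|\sigma|\le Ct^{-1}YR$.
\end{lemma}

\noindent{\bf Proof} Note that $R\ge1/C$. Let $\|\cdot\|$ denote the Euclidean norm of coordinate components. Fix $z$ and the curve $\Gamma$ of Lemma \ref{geod}.

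\emph{Distortion of the orbits.} A vertical covector $\xi$ with constant components satisfies $(\log|\xi|)'\le-\tau'+Z$ along $\Gamma$. This gives the first inequality below, and the second follows by duality:
\begin{equation}\label{dist}
|\xi|_z\le Ct^{-1}Y\|\xi_a\|,\qquad\|\xi^a\|\le Ct^{-1}Y|\xi|_z\le Ct^2R\,|\xi|_z .
\end{equation}
These hold at every point $z$. Since $|\phi(u)|,|\phi(n)|\le2Z$, the same differential inequality gives, for componentwise integrals,
\begin{equation}\label{phiint}
\Big|\int_\Gamma\phi_a(u)\,ds\Big|_z+\Big|\int_\Gamma\phi(n)^*_a\,ds\Big|_z\le4\int_0^{s_*}Z\,e^{\int_s^{s_*}Z}\,ds\le CY .
\end{equation}

\emph{Motion along the orbits.} We have $\partial_\tau G^a=2\sigma^aA/H$ and $|\sigma|\le C(\Lambda+|\sigma|^2)$. So (\ref{dist}) and (\ref{AH}) give $\|\partial_\tau G\|\le CR\,\partial_\tau(t^2AH)$, whence $\|G\|\le CRt^2AH$. On a causal curve $|dr|\le d\tau/(AH)$. On a particle trajectory $|v|\,d\nu$ is at most the element of $h$-length of its projection. Using (\ref{dist}) and Lemma \ref{geod}(i) on successive unit intervals of $\tau$, we obtain
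\begin{equation}\label{drift}
\int\|G\|\,|dr|\le Ct^2R,\qquad\int\|v^a\|\,d\nu\le Ct^2R
\end{equation}
for causal curves and for trajectories respectively, up to level $\tau$.

\emph{Canonical momenta.} By Proposition \ref{eqs}, the one-forms $\phi_a+B_0\varepsilon_{ab}G^bdr$ on $\cQ$ are closed. Let $\alpha_a$ be their primitives vanishing at $\Gamma(0)$. On the initial line, within distance $C$ of $\Gamma(0)$, we have $\|\alpha\|\le C$. Put $\pi_a=p_a-q_i\alpha_a$. By (\ref{pa}),
\[
\frac{d\pi_a}{d\nu}=q_iB_0\varepsilon_{ab}\Big(v^b-G^b\frac{dr}{d\nu}\Big).
\]
By (\ref{drift}), the right side of (\ref{fluxest}) for $\pi_a$ is at most $Ct^2R$. Along $\Gamma$, (\ref{sig}) gives
\begin{align*}
(t^2\sigma_a+Q\alpha_a)'&=t^2\sum_i\int f_i\,\pi_a\,g(p,n)\frac{dp}{p^0}+QB_0\varepsilon_{ab}G^br'-B_0\phi(n)^*_a,\\
\alpha_a'&=\phi_a(u)+B_0\varepsilon_{ab}G^br' .
\end{align*}
Integrate both equations. The terms with $\phi$ are bounded by (\ref{phiint}). The other terms and the initial values have Euclidean norm at most $Ct^2R$, and we apply (\ref{dist}) to them. Since $|Q|\le C$, we find
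\[
t^2|\sigma|\le CY+CtYR\le CtYR
\]
at $z$. $\Box$
\medskip

We now use the two bounds on $X$ from Lemma \ref{rough} in turn. From $X\le Ct^2$ we get $Y\le Ct^{13/8}M^{3/8}$ and $R\le CM^{3/8}$. Lemma \ref{tw} then gives $M\le Ct^{5/8}M^{3/4}$, that is, $M\le Ct^{5/2}$. Consequently $Y\le Ct^{41/16}$, and so $R\le C$.

From $X\le CM$ and Lemma \ref{tw} we now get
\[
|\sigma|\le Ct^{-1/8}M^{3/4}.
\]
Hence $M\le CM^{3/4}$. So $M$ is bounded, and the proposition is proved.

\subsection{Proof of Theorem \ref{global}}

Both symmetry classes are treated together from here on. We first bound the unknowns and then their derivatives.

\begin{lemma}\label{C0}
On $[t_0,T_{\max})$ we have $1/C\le H\le C$ and $|S_\pm|\le C/t$. The estimates of Theorem \ref{decay}(a) also hold there, with constants independent of $T_{\max}$.
\end{lemma}

\noindent{\bf Proof} \emph{Step 1: energy.} Proposition \ref{twist} and (\ref{Hup}) give $H^2\le\Lambda/3+Ct^{-1/4}$, so $w_\Lambda\ge3-Ct^{-1/4}$. We use the density $\mathcal E=AH(w_1+\omega)$, which corresponds to the basic energy of \cite{AR}. For $u=e_0$, (\ref{gauss}) reads $\partial_\tau(AHa_0)-\partial_ra_1=KA/H$. Insert the values of $a_0,a_1,K$, and differentiate $AH$ and $AHw_\Lambda=(\Lambda-kt^{-2})A/H$ by means of (\ref{first}). This gives
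\begin{align*}
\partial_\tau\mathcal E-\tfrac12\partial_r(\omega_+-\omega_-)&=-AH\Big[w_\Lambda\omega+2\langle S_+,S_-\rangle+\frac{5|\sigma|^2+U+\Pi}{H^2}\Big]\\
&\le-(1-Ct^{-1/4})\mathcal E,
\end{align*}
because $|\langle S_+,S_-\rangle|\le\omega$. Multiply by $\exp\int_{\tau_0}^\tau(1-Ct^{-1/4})\,d\tau$, which is comparable to $t$, and integrate over the past of a point. The base of this triangle has bounded length. Hence, along every integral curve of $D_\pm$,
\begin{equation}\label{null}
\int t\,(w_1+\omega_\pm)\,d\tau\le C .
\end{equation}

\emph{Step 2: the lapse.} By (\ref{first}), $D_+\log H^2\ge-\omega_+$ whenever $3H^2\le\inf(\Lambda-kt^{-2})$. So (\ref{null}) gives $H\ge1/C$. Next,
\[
D_+\big(t^3(H^2-\Lambda/3)\big)=-kt+t^3H^2(w_1-\omega_+).
\]
Thus $H^2=\Lambda/3+O(t^{-1})$ and $w_\Lambda=3+O(t^{-1})$.

\emph{Step 3: preliminary rates.} Let $x(\tau)=\max_{r,\pm}X_\pm$ and $y=x\exp\int_{\tau_0}^\tau(2-C/t)\,d\tau$, which is comparable to $t^2x$. By (\ref{Xineq}),
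\begin{equation}\label{y}
y(\tau)\le C+\int_{\tau_0}^\tau y\,d\tau+C\sup\int_{\tau_0}^\tau t^2w_1\,d\tau ,
\end{equation}
where the supremum is over null curves. The last term is at most $Ct$ by (\ref{null}). Hence $y\le Ct(1+\tau-\tau_0)$ and $x\le Ct^{-3/4}$.

The vector $P/(P\tau)$ is a convex combination of $D_+$ and $D_-$. So (\ref{pa}) gives
\begin{equation}\label{v}
\frac{d}{d\tau}(t|v|)\le x\,t|v|+|q|\,t\max|\phi_\pm| ,
\end{equation}
and $|v|\le Ct^{-3/4}$ on the supports. For $\zeta=d\tau/d\nu=Hp^0$, (\ref{hess}) and (\ref{force}) now give
\begin{equation}\label{zeta}
\frac{d\zeta}{d\nu}=\nabla^2\tau(P,P)-Hh(\nabla_PP,e_0)\le-\zeta^2+C(1+\zeta).
\end{equation}
So $p^0\le C$. The $f_i$ are bounded, and therefore $T^V$ and $J$ are $O(t^{-3/2})$. Their components with a vertical index are $O(t^{-9/4})$. By (\ref{sig}),
\begin{equation}\label{sig2}
\partial_\tau(t^3|\sigma|)\le x\,t^3|\sigma|+Ct^3|T^V(e_1,\cdot)^\perp|+Ct\max|\phi_\pm| .
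\end{equation}
Thus $|\sigma|\le Ct^{-9/4}$ and $w_1+\omega_\pm\le Ct^{-3/2}$.

\emph{Step 4: final rates.} The last term of (\ref{y}) is now at most $Ct^{1/2}$, so $x\le C/t$. By (\ref{phi}),
\[
D_\mp|\phi_\pm|\le(-2+C/t)|\phi_\pm|+Ct^{-1}|\phi_\mp|+Ct^{-9/4}.
\]
So $|\phi_\pm|\le Ct^{-2}$, and (\ref{v}) gives $|v|\le C/t$. By (\ref{force}),
\[
\frac{dp^1}{d\tau}=-a_0p^1-a_1p^0+\frac{h(\nabla_PP,e_1)}{Hp^0}=-\big(1+O(t^{-1})\big)p^1+O(t^{-3/2}).
\]
Hence $\bar p\le C/t$. A component of $T^V$ or $J$ with $j$ spatial indices is therefore $O(t^{-3-j})$, and (\ref{sig2}) gives $|\sigma|\le Ct^{-3}$. Finally, (\ref{hess}) with $u=e_0$ reads
\begin{equation}\label{mass}
\partial_\tau\big[t^3(H^2-\tfrac13\Lambda+kt^{-2})\big]=t^3\big[|\sigma|^2-T(e_1,e_1)-|S(e_0)|^2-|S(e_1)|^2\big].
\end{equation}
The right side is $O(t)$ in general and $O(t^{-1})$ in surface symmetry. This proves both versions of (\ref{rate2}). The remaining estimates follow from $t\partial_t\lambda=a_0$ and $e^{-\lambda}\partial_r\mu=Ha_1$. $\Box$
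\medskip

For the derivatives, we express vertical tensors in the Gram-Schmidt frame of the $\partial_a$. Its connection form is, up to sign, the off-diagonal entry of $S$. For $k\ne0$ we regard $f_i$ as a rotation-invariant function of $v\in\mathbb R^2$. Define $\eta$ by $\tanh\eta=p^1/p^0$, and put
\[
\Psi_\pm=(tS_\pm,\,t^2\phi_\pm),\qquad\Phi=\big(t(H^2-\tfrac13\Lambda),\,t^3\sigma,\,Q\big),\qquad\hat p=(\hat\eta,\hat v)=(t\eta,tv).
\]
We regard $f_i$ as a function of $(\tau,r,\hat p)$. By Lemma \ref{C0}, $\Psi_\pm$, $\Phi$ and the supports in $\hat p$ are bounded.

\begin{lemma}\label{deriv}
All derivatives of $\Psi_\pm$, $\Phi$, $\log(tc)$ and $f_i$ with respect to $r$ and $\hat p$ are bounded on $[t_0,T_{\max})$.
\end{lemma}

\noindent{\bf Proof} A \emph{moment} is a quantity $m[a]=\int f_i\,a(t^{-1},\hat p)\,d\hat p$, with $a$ smooth up to $t^{-1}=0$. We write $\cN$ for any function of $t^{-1},\Phi,\Psi_\pm,\hat p$ and finitely many moments which is smooth on the compact set where these quantities range. We write $\cN_0$ if no moments occur. Put $\tilde D=tD$.

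Substituting the rescaled variables in Proposition \ref{eqs} gives $w-3=t^{-1}\cN$, $\omega_\pm=t^{-2}\cN$, and
\begin{gather}
[\partial_\tau,\tilde D]=[D_\pm,\tilde D]=(3-w)\tilde D,\qquad\tilde D\Phi=\cN,\label{comm}\\
D_\mp\Psi_\pm+\mathsf P(\Psi_++\Psi_-)=t^{-1}\cN_0+t^{-2}\sum_jb_jm_j .\label{Psi}
\end{gather}
Here $\mathsf P$ projects on the shear component, the $m_j$ are moments, and the $b_j$ depend only on $t^{-1}$, $H$ and the transported unknown $\Psi_\pm$.

For $j=0,1$ let $\varrho_j=(2H^2)^{-1}\sum_i\int f_i\,p^j\,dp$. Then $a_0=1+t^{-1}\cN_0+\varrho_0$ and $a_1=t^{-2}\cN_0-\varrho_1$. Along trajectories,
\[
d\eta/d\tau=-a_1-a_0\tanh\eta+t^{-2}\cN_0,\qquad d\hat v/d\tau=t^{-1}\cN_0 .
\]
So the Vlasov equation is $\mathcal Vf_i=0$, where
\begin{gather}
\mathcal V=\partial_\tau+\tanh\eta\,D+t^{-1}\cN\cdot\partial_{\hat p}=\mathcal T+t^{-1}\tanh\eta\,\mathcal D+t^{-1}\cN_0\cdot\partial_{\hat p},\label{vl}\\
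\mathcal T=\partial_\tau+t\varrho_1\partial_{\hat\eta},\qquad\mathcal D=\tilde D-t^2\varrho_0\partial_{\hat\eta}.\nonumber
\end{gather}
Multiplying by $a$ and integrating by parts in $\hat p$ gives
\begin{equation}\label{mom}
\partial_\tau m[a]+Dm[a\tanh\eta]=O(t^{-1}).
\end{equation}

We need one linear estimate. Let $\|\Xi\|$ be the maximum over $r$, both signs and both components. If $\|D_\mp\Xi_\pm+\mathsf P(\Xi_++\Xi_-)\|\le\delta(\tau)$, then
\begin{equation}\label{lin}
\|\Xi(\tau)\|\le\|\Xi(\tau_0)\|+\int_{\tau_0}^\tau\delta\,d\tau .
\end{equation}
This is clear for the second component. For the first, $y=t\|\mathsf P\Xi\|$ satisfies $y\le y(\tau_0)+\int(y+t\delta)\,d\tau$, and Gronwall's lemma applies.

\emph{First derivatives of $\Psi_\pm$.} We use the splitting of derivatives of Glassey and Strauss \cite{GS}. For a moment $m=m[a]$, let $\tilde m=m[a/(\tanh\eta\pm1)]$. Then (\ref{mom}) gives $Dm=-D_\mp\tilde m+O(t^{-1})$. Apply $\tilde D$ to (\ref{Psi}). Since $\tilde D\Phi$ and $D_\mp b_j$ are bounded, the quantities
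\[
\Xi_\pm=\tilde D\Psi_\pm+t^{-1}\sum_jb_j\tilde m_j
\]
satisfy the hypothesis of (\ref{lin}) with $\delta=Ct^{-1}(1+\|\Xi\|)$. As $t^{-1}$ is integrable in $\tau$, $\tilde D\Psi_\pm$ is bounded.

\emph{First derivatives of $f_i$.} The use of $\mathcal D$ is a variant of a device of Rein \cite{Rein}. By (\ref{mom}) and (\ref{first}), $\partial_\tau\varrho_0+D\varrho_1=O(t^{-3})$. Hence
\[
[\mathcal T,\mathcal D]=(3-w)\tilde D-\big(\partial_\tau(t^2\varrho_0)+t^2D\varrho_1\big)\partial_{\hat\eta}
\]
is a combination of $\mathcal D$ and $\partial_{\hat\eta}$ with coefficients $O(t^{-1})$. Also $[\mathcal D,\partial_{\hat p}]=0$, and $\mathcal D\cN_0$ is bounded by the previous step. By (\ref{vl}), $[\mathcal V,\mathcal D]$ and $[\mathcal V,\partial_{\hat p}]$ are therefore combinations of $\mathcal D$ and $\partial_{\hat p}$ with coefficients $O(t^{-1})$. Gronwall's lemma along trajectories bounds $\mathcal Df_i$ and $\partial_{\hat p}f_i$, and hence $\tilde Df_i$.

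\emph{Higher derivatives.} Let $N\ge2$, and suppose that the derivatives of order less than $N$ in $\tilde D,\partial_{\hat p}$ are bounded. By (\ref{comm}), $\tilde D^N\Phi$ is bounded. Let $d_N(\tau)$ be the supremum of the derivatives of order $N$ of $\Psi_\pm$ and $f_i$. Differentiate (\ref{Psi}) and the Vlasov equation $N$ times, using the first form of $\mathcal V$.

Each error term carries a factor $t^{-1}$. It is a product of derivatives of order at most $N$, whose orders add up to at most $N+1$. So it contains at most one factor of order $N$. Using (\ref{lin}) and integrating along trajectories, we get
\[
d_N\le C_N+C_N\int_{\tau_0}^\tau t^{-1}(1+d_N)\,d\tau,
\]
and $d_N$ is bounded.

Finally, $\partial_\tau\log(tc)=3-w=t^{-1}\cN$. By (\ref{comm}), $\log(tc)$ and its $\tilde D$-derivatives are bounded. We may therefore replace $\tilde D$ by $\partial_r=(tc)^{-1}\tilde D$. $\Box$
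\medskip

The remaining metric coefficients are recovered from
\begin{equation}\label{odes}
\partial_\tau(\lambda-\tau)=a_0-1,\qquad\partial_\tau(t^{-2}\gamma)=2t^{-2}\gamma\,S(\partial_\tau),\qquad\partial_\tau G^a=2\sigma^aA/H .
\end{equation}
The second equation is a linear equation for the Gram-Schmidt coframe of $t^{-2}\gamma$, whose coefficients are $O(t^{-1})$ with all $r$-derivatives. So $t^{-2}\bar g$ and its inverse are bounded, with all spatial derivatives.

Suppose that $T_{\max}<\infty$. The equations then bound all time derivatives as well. The solution extends smoothly to $t=T_{\max}$, with $H>0$ and compact momentum support. The induced data are admissible, so the local theory continues the solution. This contradicts maximality and proves Theorem \ref{global}.

\subsection{Proof of Theorem \ref{decay}}

Part (a) is contained in Lemma \ref{C0}.

In the proof of (b), all error terms are meant in every $C^N$ norm. Adding the two shear equations in (\ref{Psi}) and using Lemma \ref{deriv} gives
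\[
\partial_\tau\big(t(S_++S_-)\big)=-2t(S_++S_-)+O(t^{-1}).
\]
So $S(\partial_\tau)=O(t^{-2})$. By (\ref{mass}), $H-H_\Lambda=O(t^{-2})$, and then $a_0-1=O(t^{-2})$. Also $\partial_\tau G=O(t^{-3})$. By (\ref{odes}), $\partial_\tau(t^{-2}\bar g)=O(t^{-2})$. Thus $t^{-2}\bar g$ converges at the stated rate, and the limit is positive definite because the inverses are bounded. Since $\bar k=\frac12H\partial_\tau\bar g$, (\ref{CN}) follows.

For (c), note that (\ref{v}) and (\ref{zeta}) apply to any trajectory of the stated kind, with constants depending on the trajectory. If $P$ is null, (\ref{hess}) is used in the limiting form $\nabla^2\tau(P,P)\le-\zeta^2$. Hence $d\tau/d\nu$ is bounded. The slices are compact, so $\tau\to\infty$ along a future inextendible causal curve. Therefore $\nu\to\infty$.

Part (d) follows from (\ref{CN}) as in \cite{AR,Nun}. There is a $t_1$ such that, for $t\ge t_1$, every causal curve has spatial speed at most $2/(H_\Lambda t)$ with respect to $\tau$ and $\bar g_\infty$. An inextendible causal curve thus has a spatial limit point. For $t\ge t_1$ its past lies within $\bar g_\infty$-distance $2/(H_\Lambda t)$ of that point.

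Increase $t_1$ until $3/(H_\Lambda t_1)$ is below the injectivity radius of $\bar g_\infty$. Use normal coordinates $x$ at the limit point, and put $s=\tau/H_\Lambda$ and $K_0=3$. On $|x|<3/(H_\Lambda t)$, the components of $t^{-2}\bar g-dx^2$ and $t^{-2}\bar k-H_\Lambda dx^2$ are $O(t^{-1})$, and their coordinate derivatives are bounded. In the de Sitter norms each derivative carries a factor $t^{-1}$. So all these norms tend to zero, and the theorem is proved.
\medskip

\noindent{\bf Remark} In surface symmetry, the proofs of (a) and (c) use neither Section 3.1 nor Lemma \ref{deriv}. They apply as they stand to the global regular solutions of \cite{Tch}, whose densities are only $C^1$.

\subsection{Proof of Corollary \ref{cor}}

Any areal slice carries admissible data with $F=0$ and zero charges. Let $\hat t=t^2$ and $\hat\lambda$ be the time coordinate and the metric function of \cite{AR}. Their lapse is given by $\hat t^{-1/2}e^{\hat\lambda/2}d\hat t^{\,2}=H^{-2}d\tau^2$. Therefore
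\[
\hat\lambda+3\log\hat t-2\log\frac3{4\Lambda}=2\log\frac{\Lambda}{3H^2}.
\]
By \cite[Definition 1]{AR}, $\lambda$-asymptotics means that for each $\delta>0$ the left side is eventually at least $-\delta$, uniformly in space. By (\ref{rate2}) it is $O(\hat t^{-1})$, which proves the corollary.

\end{document}
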